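\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Hop-Constrained Distance Oracles and Routing\\ with Stretch $1+\eps$ in Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}
The \emph{$h$-hop distance} between two vertices of a weighted graph is the least weight of a path between them with at most $h$ edges. Known compact data structures for these distances lose a factor in the weight (the \emph{stretch}) and a factor in the number of edges (the \emph{hop-stretch}). Filtser asked whether the guarantees can be improved in topologically restricted graphs. We show that both factors can be $1+\eps$ in undirected planar graphs, and in all graphs that exclude a fixed minor. We give a distance labeling scheme, a distance oracle and a compact routing scheme, each with polylogarithmic space per vertex. The bound $h$ is part of the query, and the edge weights are arbitrary. Labels of polynomial size are needed if either factor is exactly $1$.

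\section{Introduction}

A gateway in a sensor network has to forward an alarm to a control station. The route that spends the least energy uses many short links. However, every relay adds delay, and a late alarm is useless. The gateway therefore needs the cheapest route among those with at most $h$ links, where $h$ depends on how urgent the alarm is. It has little memory, so it cannot keep a route for every destination and every $h$. A driver who wants the cheapest trip that meets a deadline faces a problem of the same kind on a road map.

The cost of such a route is the \emph{hop-constrained distance} $d^{(h)}(u,v)$. A \emph{distance oracle} stores a graph so that these distances can be estimated quickly. A \emph{labeling scheme} is an oracle that is split among the vertices, so that a query reads only the parts of $u$ and $v$. A \emph{routing scheme} also delivers a packet along a suitable route, using only local information.

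Hop-constrained distances violate the triangle inequality, and the standard way around this is to allow slack in both criteria. An estimate has stretch $\alpha$ and hop-stretch $\beta$ if it is at most $\alpha\cdot d^{(h)}(u,v)$, and is at least the weight of some $u$-to-$v$ path with at most $\beta h$ edges. We are interested in making both $\alpha$ and $\beta$ arbitrarily close to $1$.

\subsection{Related Work}

Without hop constraints, Thorup~\cite{Thorup} and Klein~\cite{Klein} obtained stretch $1+\eps$ in undirected planar graphs with $O(\eps^{-1}\log n)$ words per vertex. Abraham and Gavoille~\cite{AG} extended this approach to minor-free graphs. These constructions cut the graph recursively along shortest paths, and store distances to a few \emph{connections} on each such path.

Haeupler, Hershkowitz and Zuzic~\cite{HHZ} introduced hop-constrained embeddings into trees. Filtser~\cite{Filtser} improved these embeddings, and gave hop-constrained oracles, labels and routing schemes for general graphs. For polynomially bounded weights and an integer parameter $k$, his data structures use $\tilde O(n^{1/k})$ words per vertex, and have stretch and hop-stretch $O(k)$. He asked for better hop-constrained guarantees in topologically restricted graphs. Filtser and Zuzic~\cite[Section~8]{FZ}, who recently obtained nearly optimal stochastic embeddings for general graphs, list this question as still open.

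A partial answer follows from the \emph{mixture metrics} of~\cite{HHZ}. Fix $t>0$, guess the scale $\Delta$ of the answer, add $t\Delta/h$ to the weight of every edge, and apply~\cite{Thorup} or~\cite{AG}. This gives stretch about $1+t$ and hop-stretch about $1+1/t$, so one of the two is at least $2$. It also needs a separate structure for each scale. The space therefore grows with the ratio $N$ between the largest and the smallest positive weight.

Length constraints in planar graphs have also been studied in network design, see Chekuri and Jain~\cite{CJ}. For practical work on routes with several criteria, see the survey~\cite{Bast}. We know of no earlier oracle, labeling or routing scheme with polylogarithmic space per vertex that has both stretch and hop-stretch below $2$ on planar graphs.

\subsection{Our results and techniques}

We answer Filtser's question for oracles, labels and routing. In every minor-free class we obtain stretch $1+\eps$ and hop-stretch $1+\eps$, for all $h$ at once, and with no dependence on $N$. Table~\ref{tbl} lists the bounds. All the structures can be built in polynomial time. The labels extend to nearest-neighbor queries for vertices whose colors change (Section~\ref{sec:colors}), and to any fixed number of resource constraints (Appendix~\ref{app}). Section~\ref{sec:limits} explains why neither slack can be removed.

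Shortest path separators of a mixture metric serve just one scale, so we replace them with a different tool (Section~\ref{sec:hubs}). We start from the optimal paths themselves. We show that \emph{any} polynomial-size family of paths in a minor-free graph can be split into clusters, such that the lightest path of each cluster meets all of its other paths, and each vertex lies in $O(\log^3 n)$ clusters. We call the lightest path the \emph{hub}. A short detour along the hub is cheap for every path of its cluster, whatever the scale of that path. Placing connections on the hubs, as in~\cite{Thorup,Klein}, then gives the labels (Section~\ref{sec:labels}).

Routing needs one more idea, because hop-constrained paths to a common endpoint do not form a tree. In Section~\ref{sec:routing} we merge them into a tree that has polylogarithmically many copies of each vertex, and in which both criteria are nearly preserved. Trees with copies of vertices appear in the multi-embeddings of~\cite{BM} and in the clan embeddings of~\cite{FL,Filtser}.

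\begin{table}[h]
\centering\small
\caption{Hop-constrained data structures}
\label{tbl}
\begin{tabular}{|l|l|l|l|l|}
\hline
 & Graphs & Stretch & Hop-stretch & Words per vertex\\ \hline\hline
Filtser~\cite{Filtser}, $N=n^{O(1)}$ & all & $O(k)$ & $O(k)$ & $\tilde O(n^{1/k})$\\ \hline
Mixture metrics with~\cite{Thorup,AG} & minor-free & $1+t+\eps$ & $1+1/t+\eps$ & $O_{\eps,t}(\log n\log(nN))$\\ \hline
Section~\ref{sec:labels} (labels, oracle) & minor-free & $1+\eps$ & $1+\eps$ & $O(\eps^{-2}\log^4 n)$\\ \hline
Section~\ref{sec:routing} (routing) & minor-free & $1+\eps$ & $1+\eps$ & $O(\eps^{-3}\log^6 n)$\\ \hline
\end{tabular}

\smallskip
The first two rows are for one fixed $h$. The last two handle every $h$.
\end{table}

\section{Preliminaries}

Throughout, $G$ is an undirected graph with $n\ge 2$ vertices and no $K_r$ minor. We treat $r$ as a constant. Planar graphs are covered by $r=5$. Each edge $e$ has a real weight $w(e)\ge 0$. A \emph{word} holds either $O(\log n)$ bits or a sum of edge weights, and arithmetic on words takes constant time.

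For a walk $P$, let $|P|$ be its number of edges and let $w(P)$ be its weight. Paths are simple. If $x$ and $y$ lie on a path $P$, then $P[x,y]$ is the subpath between them. For real $h\ge0$, let $d^{(h)}(u,v)$ be the least weight of a $u$-to-$v$ path with at most $h$ edges, or $\infty$ if there is none. Erasing cycles turns a walk into a path without increasing either criterion, so we may use walks in this definition as well.

\begin{definition}
A number $D\in[0,\infty]$ is an \emph{$\eps$-estimate} for the query $(u,v,h)$ if
\[ d^{((1+\eps)h)}(u,v)\;\le\; D\;\le\;(1+\eps)\,d^{(h)}(u,v). \]
\end{definition}

We fix $\eps\in(0,1]$ and put $\eta=\eps/12$. Queries with $u=v$ are trivial, and a bound larger than $n-1$ can be replaced by $n-1$. We therefore assume that $u\neq v$ and that $h\in\{1,\dots,n-1\}$. The \emph{range} of $h$ is the smallest power of two $H$ with $H\ge h$. There are $O(\log n)$ ranges, and $h\le H<2h$.

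In a \emph{routing scheme}, every vertex receives a table and a label. The edges at each vertex are identified by port numbers, which we do not get to choose. The source $u$ is given $h$ and the label of the destination $v$, and writes a header for the packet. Every vertex that holds the packet uses only its own table and the header to choose the next port, and may update the header.

\subsection{Existing techniques}

The \emph{intersection graph} of a family of paths has one node for each path. Two nodes are adjacent if the two paths share a vertex. We use the excluded minor only through the following separator theorem. It was stated by Lee~\cite{Lee}, following work of Fox and Pach and of Matou\v{s}ek on string graphs. Lee's argument contains a flaw. A correct proof, with a polynomial-time algorithm, was given by Davies, Rz\k{a}\.{z}ewski, Spalding-Jamieson and Walczak~\cite{DRSW}.

\begin{lemma}[\cite{DRSW}]\label{lem:sep}
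There is a constant $c=c(r)\ge1$ with the following property. Let $\cX$ be a family of at least two connected subgraphs of a $K_r$-minor-free graph, whose intersection graph has $m$ edges. In polynomial time one can find at most $c\sqrt m$ members of $\cX$ whose removal leaves no component of the intersection graph with more than $2|\cX|/3$ members.
\end{lemma}

Any other constant below $1$ in place of $2/3$ would serve equally well. We also need compact routing in trees.

\begin{lemma}[\cite{FG,TZ}]\label{lem:treerouting}
Let $T$ be a tree with $n^{O(1)}$ nodes, in which every node has an $O(1)$-word name for each incident edge. In polynomial time one can give every node a table of $O(1)$ words and an address of $O(\log n)$ words, with the following property. From the table of $z$ and the address of $z'$ one can determine, in constant time, either that $z=z'$ or the name of the first edge on the $z$-to-$z'$ path in $T$.
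\end{lemma}

\section{Hubs for a Family of Paths}\label{sec:hubs}

\begin{definition}
A \emph{cluster} is a set $\cC$ of paths in $G$ with a distinguished member $Q$, called its \emph{hub}, such that every $P\in\cC$ shares a vertex with $Q$ and has $w(P)\ge w(Q)$. We write $V(\cC)$ for the set of vertices on the paths of $\cC$. A \emph{round} is a collection of clusters whose sets $V(\cC)$ are pairwise disjoint.
\end{definition}

We first build a single round that contains many of the given paths. Splitting an intersection graph with separators until its pieces are dense is a standard method for string graphs, see Fox and Pach~\cite{FP}.

\begin{lemma}\label{lem:round}
Let $M\ge2$, let $L=\lceil\log_{3/2}M\rceil$, and let $\rho=(2cL)^{-2}$. Given a nonempty set $\cP$ of at most $M$ paths in $G$, one can find in polynomial time a round that consists of paths of $\cP$ and contains at least $\rho|\cP|/2$ of them.
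\end{lemma}

\begin{proof}
For $\cX\subseteq\cP$, let $e(\cX)$ be the number of edges in the intersection graph of $\cX$. Call $\cX$ \emph{dense} if $e(\cX)+|\cX|\ge\rho|\cX|^2$. A set with one path is dense.

We process $\cP$ recursively. If the current set $\cX$ is dense, we keep it. Otherwise $|\cX|\ge 2$ and $e(\cX)<\rho|\cX|^2$. We then apply Lemma~\ref{lem:sep}, which discards at most
\[ c\sqrt{\rho}\,|\cX|=\frac{|\cX|}{2L} \]
paths, and we recurse on each remaining component.

A set at depth $i$ of the recursion has at most $(2/3)^iM$ paths. Hence sets that are not dense occur only at depths $0,\dots,L-1$. The sets at a given depth are disjoint, so at most $|\cP|/2$ paths are discarded in total. Two paths from different kept sets were placed in different components at some step, so they share no vertex.

Consider a kept set $\cX$, and sort it by nondecreasing weight, breaking ties arbitrarily. For $Q\in\cX$, let $\cC_Q$ consist of $Q$ and all later paths of $\cX$ that meet $Q$. This is a cluster with hub $Q$. Every intersecting pair is counted once, at its earlier path, so
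\[ \sum_{Q\in\cX}|\cC_Q| = e(\cX)+|\cX|\ge\rho|\cX|^2. \]
Thus some $\cC_Q$ has at least $\rho|\cX|$ paths. We take one such cluster from every kept set. These clusters form a round, and together they contain at least $\rho|\cP|/2$ paths.
\end{proof}

As in the greedy construction of 2-hop covers~\cite{CHKZ}, we now repeat this step on the paths that remain.

\begin{lemma}[Hub Lemma]\label{lem:hub}
Every set of at most $M$ paths in $G$, where $M\ge 2$, can be partitioned in polynomial time into clusters that form $O(\log^3M)$ rounds.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:round}, remove the paths of the resulting round, and repeat. After $i$ rounds at most $(1-\rho/2)^iM$ paths remain. This is less than $1$ when $i>2\rho^{-1}\ln M$, and $\rho^{-1}=O(\log^2M)$.
\end{proof}

\section{Labels and Oracle}\label{sec:labels}

\subsection{Warm up: a single range}

Fix a range $H$. For every pair of distinct vertices $u,v$, and every $h$ of range $H$ with $d^{(h)}(u,v)<\infty$, choose a $u$-to-$v$ path with at most $h$ edges and weight $d^{(h)}(u,v)$. The Bellman--Ford algorithm finds these paths. There are at most $n^3$ of them, so Lemma~\ref{lem:hub} splits them into clusters that form $O(\log^3n)$ rounds. Note that every hub has at most $H$ edges.

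\begin{lemma}\label{lem:connections}
Every hub $Q$ has a set of at most $1+2/\eta$ vertices, called its \emph{connections}, such that for every vertex $x$ of $Q$ there is a connection $q$ with $|Q[x,q]|\le\eta H$ and $w(Q[x,q])\le\eta\,w(Q)$.
\end{lemma}

\begin{proof}
Make the first vertex of $Q$ a connection, and scan $Q$ in order. Make the scanned vertex a new connection whenever the subpath from the previous connection violates one of the two bounds. The subpaths between consecutive connections are edge-disjoint. At most $1/\eta$ of them have more than $\eta H$ edges, and at most $1/\eta$ of them weigh more than $\eta\,w(Q)$.
\end{proof}

The next lemma is used both for the labels and for routing.

\begin{lemma}\label{lem:detour}
Let $h$ have range $H$, and suppose that $d^{(h)}(u,v)<\infty$. There are a cluster $\cC$, a connection $q$ of its hub, and paths $W_u$ from $u$ to $q$ and $W_v$ from $v$ to $q$, with all their vertices in $V(\cC)$, such that $|W_u|,|W_v|\le(1+\eta)H$ and
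\[ |W_u|+|W_v|\le h+2\eta H,\qquad w(W_u)+w(W_v)\le(1+2\eta)\,d^{(h)}(u,v). \]
\end{lemma}

\begin{proof}
Let $P$ be the path chosen for $u$, $v$ and $h$. Let $\cC$ be its cluster, and let $Q$ be the hub of $\cC$. Take a vertex $x$ common to $P$ and $Q$, and let $q$ be its connection from Lemma~\ref{lem:connections}. Obtain $W_u$ by following $P[u,x]$ and then $Q[x,q]$, and erasing cycles. Obtain $W_v$ in the same way from $P[v,x]$. The bounds follow since $|P|\le h\le H$, since $|Q[x,q]|\le\eta H$, and since
\[ w(Q[x,q])\le\eta\,w(Q)\le\eta\,w(P)=\eta\,d^{(h)}(u,v). \qedhere \]
\end{proof}

Let $J$ be the set of multiples of $\lfloor\eta H\rfloor+1$ in the interval $[0,2H]$. Then $|J|\le1+2/\eta$. Rounding an integer up to such a multiple increases it by at most $\eta H$.

The label of a vertex $u$ has one entry for each round. A round has at most one cluster $\cC$ with $u\in V(\cC)$. If there is none, the entry is empty. Otherwise the entry holds an identifier of $\cC$, together with the values $d^{(j)}(u,q)$ for every connection $q$ of the hub of $\cC$ and every $j\in J$.

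\subsubsection{Query$(u,v,h)$}

We go over the rounds in which the entries of $u$ and $v$ name the same cluster. For each connection $q$ of its hub, we consider the sums
\[ d^{(j)}(u,q)+d^{(j')}(v,q)\qquad\text{for } j,j'\in J\text{ with } j+j'\le h+4\eta H. \]
We return the smallest sum, or $\infty$ if there is none.

\begin{lemma}\label{lem:query}
The query returns an $\eps$-estimate in $O(\eps^{-2}\log^3n)$ time.
\end{lemma}

\begin{proof}
Every finite sum is the weight of a $u$-to-$v$ walk with at most $h+4\eta H\le(1+8\eta)h\le(1+\eps)h$ edges. This gives the lower bound on the answer.

For the upper bound we may assume that $d^{(h)}(u,v)<\infty$. Take $\cC$, $q$, $W_u$ and $W_v$ from Lemma~\ref{lem:detour}. Both $u$ and $v$ belong to $V(\cC)$, so the query inspects $q$. Round $|W_u|$ and $|W_v|$ up to multiples $j$ and $j'$ of $\lfloor\eta H\rfloor+1$. Each is at most $(1+2\eta)H\le2H$, so $j,j'\in J$. Moreover $j+j'\le h+4\eta H$. The answer is therefore at most
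\[ d^{(j)}(u,q)+d^{(j')}(v,q)\le w(W_u)+w(W_v)\le(1+\eps)\,d^{(h)}(u,v). \]

Since $d^{(j')}(v,q)$ does not increase with $j'$, it suffices to try the largest admissible $j'$ for each $j$. We thus spend $O(\eps^{-1})$ time on each of the $O(\eps^{-1})$ connections in each of the $O(\log^3n)$ rounds.
\end{proof}

\subsection{All ranges}

The label for one range has $O(\eps^{-2}\log^3n)$ words. We concatenate the labels of all $O(\log n)$ ranges. A query reads only the part that belongs to the range of $h$. Together with Lemma~\ref{lem:query}, this proves our first theorem.

\begin{theorem}\label{thm:labels}
Let $G$ be an undirected $K_r$-minor-free graph with arbitrary nonnegative weights, and let $\eps\in(0,1]$. In polynomial time one can give every vertex a label of $O(\eps^{-2}\log^4n)$ words, such that an $\eps$-estimate for any query $(u,v,h)$ can be computed from $h$ and the labels of $u$ and $v$ in $O(\eps^{-2}\log^3n)$ time. Storing all the labels gives a distance oracle with $O(\eps^{-2}n\log^4n)$ space.
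\end{theorem}

\subsection{The nearest vertex of a given color}\label{sec:colors}

Suppose that every vertex has a color, which may change. For a color $\lambda$, let $d^{(h)}(u,\lambda)$ be the minimum of $d^{(h)}(u,v)$ over the vertices $v$ of color $\lambda$, and define $\eps$-estimates as before. We use the technique of Laish and Mozes~\cite{LM}, who keep a sorted list for each connection and each color.

For every range, cluster $\cC$, connection $q$ of its hub, $j\in J$ and color $\lambda$, we keep the values $d^{(j)}(v,q)$ of the $\lambda$-colored vertices $v\in V(\cC)$ in a balanced search tree. Another balanced search tree indexes the nonempty lists. A color change moves each value in the label of the vertex from one list to another, in $O(\log n)$ time per value.

A query returns $0$ if $u$ has color $\lambda$. Otherwise it runs Query$(u,v,h)$ on all the clusters named in the entries of $u$, with $d^{(j')}(v,q)$ replaced by the minimum of the corresponding list. The result is the minimum of Query$(u,v,h)$ over all $\lambda$-colored vertices $v$. Lemma~\ref{lem:query} therefore gives the following.

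\begin{theorem}\label{thm:colors}
For $G$ and $\eps$ as in Theorem~\ref{thm:labels}, there is a data structure with $O(\eps^{-2}n\log^4n)$ space that returns an $\eps$-estimate of $d^{(h)}(u,\lambda)$ in $O(\eps^{-2}\log^4n)$ time, and supports color changes in $O(\eps^{-2}\log^5n)$ time. Both time bounds hold in the worst case.
\end{theorem}

\section{Compact Routing}\label{sec:routing}

To route along $W_u$ and $W_v$, the intermediate vertices must know how to continue. Many different paths to $q$ may pass through one vertex, each with its own remaining budget. The budget cannot be rounded at every step, since the errors would accumulate. We therefore merge the paths into a tree.

\begin{definition}
A \emph{copy tree} with root $q$ is a rooted tree in which every node is a \emph{copy} of a vertex of $G$, the root is a copy of $q$, and adjacent nodes are copies of adjacent vertices. The tree path from a node $z$ to the root corresponds to a walk in $G$. We write $a(z)$ for the number of edges of this walk, and $b(z)$ for its weight.
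\end{definition}

The proof of the next lemma combines region growing with an exponential potential of the kind used in online load balancing~\cite{AAFPW}. It holds in every graph.

\begin{lemma}[Merging Lemma]\label{lem:merge}
Let $\cW$ be a set of $m=n^{O(1)}$ paths that end at $q$ and have at most $2H$ edges each. In polynomial time one can build a copy tree with root $q$ and $n^{O(1)}$ nodes, such that:
\begin{enumerate}
\item For every $W\in\cW$, the first vertex of $W$ has a copy $z$ with $a(z)\le|W|+\eta H$ and $b(z)\le(1+\eta)\,w(W)$.
\item Every vertex has $O(\eta^{-2}\log^2n)$ copies. Apart from $q$, only vertices on the paths of $\cW$ have copies.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=\lceil\log_2(n+m)\rceil+1$ and $\delta=\eta/K$. We start with the root alone, and insert the paths in order of nondecreasing weight. Some of the copies that we create will be marked as \emph{essential}. For a vertex $x$, let $\ell(x)$ be its current number of copies, not counting the root, and let $g(x)$ be its current number of essential copies. Define
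\[ \phi(x)=(5/4)^{\ell(x)}\,2^{-g(x)},\qquad \Phi=\sum_{x\in V(G)}\phi(x). \]
Initially $\Phi=n$. We show that each insertion increases $\Phi$ by at most $1$, so that $\Phi\le n+m$ at all times.

\medskip\noindent\emph{Inserting a path.}
Let $W=(x_0,\dots,x_k)$, where $x_k=q$, and let $\omega=w(W)$. For $0\le s\le K$, call a copy $z$ of $x_i$ \emph{$s$-good} if
\[ a(z)\le |W[x_i,q]|+s\delta H\qquad\text{and}\qquad b(z)\le w(W[x_i,q])+s\delta\omega. \]
Let $i_s$ be the least index $i$ such that $x_i$ has an $s$-good copy in the current tree. It exists because the root is $s$-good. We have $i_0\ge i_1\ge\dots\ge i_K$. Put $F_s=\sum_{i<i_s}\phi(x_i)$.

We claim that some $s\in\{0,\dots,K-1\}$ satisfies
\begin{equation}\label{eq:choice}
F_s\le1\qquad\text{or}\qquad F_s\le2F_{s+1}.
\end{equation}
Otherwise $F_0>2^{K-1}F_{K-1}>2^{K-1}\ge n+m$. This is impossible, since $W$ is simple and hence $F_0\le\Phi$.

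Fix such an $s$. We create new copies of $x_{i_s-1},\dots,x_0$, and hang them, as a path, below an $s$-good copy of $x_{i_s}$. The new copies are $s$-good as well. In particular $x_0$ now has an $s$-good copy, also when $i_s=0$ and nothing is created. Since $s\delta\le\eta$, this proves the first item. We mark the new copy of $x_i$ as essential if $i<i_{s+1}$.

\medskip\noindent\emph{The potential.}
The insertion multiplies $\phi(x_i)$ by $5/8$ for $i<i_{s+1}$, and by $5/4$ for $i_{s+1}\le i<i_s$. Hence $\Phi$ changes by
\[ -\tfrac38F_{s+1}+\tfrac14(F_s-F_{s+1}). \]
This is at most $1/4$ in the first case of~\eqref{eq:choice}, and at most $0$ in the second.

\medskip\noindent\emph{The essential copies.}
Let $z$ be an essential copy of a vertex $x$, created for a path of weight $\omega$. At its creation $z$ is $s$-good, while no earlier copy of $x$ is $(s+1)$-good. Therefore every earlier copy $z'$ of $x$ satisfies
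\begin{equation}\label{eq:gap}
a(z')>a(z)+\delta H\qquad\text{or}\qquad b(z')>b(z)+\delta\omega.
\end{equation}
Being $s$-good also implies that $a(z)\le3H$ and $b(z)\le2\omega$.

Group the essential copies of $x$ by the value of $\lfloor a(z)/(\delta H)\rfloor$. There are at most $1+3/\delta$ groups. Let $z_1,z_2,\dots$ be the members of one group in order of creation, and let $\omega_1\le\omega_2\le\cdots$ be the weights of the paths that created them. The first alternative in~\eqref{eq:gap} cannot hold within a group. Hence, for every $i$,
\[ b(z_{i+1})<b(z_i)-\delta\omega_{i+1}\le b(z_i)-\delta\omega_1. \]
All these values lie in $[0,2\omega_1]$. So the group has at most $1+2/\delta$ members, and it has just one member if $\omega_1=0$. It follows that $g(x)\le(1+3/\delta)(1+2/\delta)=O(\eta^{-2}\log^2n)$.

\medskip
Finally, $\phi(x)\le\Phi\le n+m$ gives $(5/4)^{\ell(x)}\le(n+m)\,2^{g(x)}$. Thus $\ell(x)=O(g(x)+\log n)$, which proves the second item. Each insertion creates fewer than $n$ nodes, so the tree has polynomial size.
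\end{proof}

\subsection{Tables and labels}

Fix a range $H$, with its clusters, connections and set $J$ from Section~\ref{sec:labels}. For each query $(u,v,h)$ of this range with $d^{(h)}(u,v)<\infty$, fix the objects given by Lemma~\ref{lem:detour}. For each cluster $\cC$ and each connection $q$ of its hub, we apply Lemma~\ref{lem:merge} to all the paths $W_u$ and $W_v$ that belong to $\cC$ and $q$. Call the resulting tree $T(\cC,q)$. It contains copies only of vertices in $V(\cC)$.

Every vertex numbers its own copies, over all trees and all ranges. Suppose that a tree edge leads from a copy of $x$ to a copy $z$ of $y$. We name it by the port of $xy$ at $x$, together with the number of $z$ at $y$. We then apply Lemma~\ref{lem:treerouting} to every tree.

For $u\in V(\cC)$ and $j\in J$, let $z(u,q,j)$ be a copy of $u$ in $T(\cC,q)$ that minimizes $b(\cdot)$ subject to $a(\cdot)\le j$, if such a copy exists. The label of $u$ is laid out as in Section~\ref{sec:labels}. In place of $d^{(j)}(u,q)$ it holds $b(z(u,q,j))$, along with the number and the tree address of that copy. If the copy does not exist, it holds $\infty$. The table of $u$ consists of its label and the tree tables of all its copies.

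\begin{lemma}\label{lem:size}
Over all ranges, a label has $O(\eps^{-2}\log^5n)$ words and a table has $O(\eps^{-3}\log^6n)$ words.
\end{lemma}

\begin{proof}
A vertex belongs to at most one cluster in each round, and hence to $O(\log^4n)$ clusters over all ranges. Each of them contributes $O(\eps^{-2})$ addresses of $O(\log n)$ words to the label. Each of them has $O(\eps^{-1})$ trees, and the vertex has $O(\eps^{-2}\log^2n)$ copies in each tree. The table holds $O(1)$ words per copy.
\end{proof}

\subsection{Route$(u,v,h)$}

The source goes over the clusters of the range of $h$ that appear in both labels. Among all connections $q$ of their hubs, and all $j,j'\in J$ with $j+j'\le h+6\eta H$, it minimizes $b(z(u,q,j))+b(z(v,q,j'))$. If the minimum is infinite, it reports that $d^{(h)}(u,v)=\infty$. Otherwise the packet follows the tree path from $z(u,q,j)$ to $z(v,q,j')$.

The header holds the tree address of $z(v,q,j')$ and the number of the current copy. A vertex that receives the packet looks up the tree table of that copy, and obtains the name of the next tree edge. This name gives both the port to use and the copy number to write in the header.

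\begin{lemma}\label{lem:route}
If $d^{(h)}(u,v)<\infty$, then the packet reaches $v$ along a walk with at most $(1+\eps)h$ edges and weight at most $(1+\eps)\,d^{(h)}(u,v)$.
\end{lemma}

\begin{proof}
The tree path between nodes $z$ and $z'$ has at most $a(z)+a(z')$ edges and weight at most $b(z)+b(z')$. So for any admissible choice the number of edges is at most $h+6\eta H\le(1+12\eta)h=(1+\eps)h$. It remains to exhibit an admissible choice of small weight.

Take the objects $\cC$, $q$, $W_u$ and $W_v$ that were fixed for this query. Let $z_u$ and $z_v$ be the copies of $u$ and $v$ in $T(\cC,q)$ that Lemma~\ref{lem:merge} gives for $W_u$ and $W_v$. Round $a(z_u)$ and $a(z_v)$ up to multiples $j$ and $j'$ of $\lfloor\eta H\rfloor+1$. Then $j\le|W_u|+2\eta H\le(1+3\eta)H\le2H$, and similarly for $j'$. Hence $j,j'\in J$ and
\[ j+j'\le|W_u|+|W_v|+4\eta H\le h+6\eta H. \]
The value of this choice is at most
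\[ b(z_u)+b(z_v)\le(1+\eta)(1+2\eta)\,d^{(h)}(u,v)\le(1+\eps)\,d^{(h)}(u,v). \qedhere \]
\end{proof}

The search at the source takes the same time as the query in Lemma~\ref{lem:query}. Lemmas~\ref{lem:size} and~\ref{lem:route} now yield the routing theorem.

\begin{theorem}\label{thm:routing}
For $G$ and $\eps$ as in Theorem~\ref{thm:labels}, one can build in polynomial time a routing scheme with stretch $1+\eps$ and hop-stretch $1+\eps$ for every $h$. It has tables of $O(\eps^{-3}\log^6n)$ words, labels of $O(\eps^{-2}\log^5n)$ words, and headers of $O(\log n)$ words. The source spends $O(\eps^{-2}\log^3n)$ time, and every later forwarding decision takes constant time.
\end{theorem}

\section{Both Slacks Are Needed}\label{sec:limits}

Gavoille, Peleg, P\'erennes and Raz~\cite{GPPR} proved that exact distance labels for planar graphs need $\Omega(n^{1/3})$ bits when the graph is unweighted, and $\Omega(\sqrt n)$ bits when it has polynomially bounded integer weights. Their bounds carry over directly.

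\begin{theorem}
A labeling scheme that answers all hop-constrained queries in planar graphs needs $\Omega(\sqrt n)$-bit labels if its stretch is $1$, for any hop-stretch. It needs $\Omega(n^{1/3})$-bit labels if its hop-stretch is $1$, for any finite stretch.
\end{theorem}

\begin{proof}
If the stretch is $1$, the query with $h=n-1$ returns the exact distance. If the hop-stretch is $1$, the answer is finite exactly when some $u$-to-$v$ path has at most $h$ edges. The least such $h$ is the unweighted distance, so the two labels determine that distance.
\end{proof}

\section{Conclusion}

In minor-free graphs, hop constraints increase the space of $(1+\eps)$-approximate labels, oracles and routing schemes by a factor that is only polynomial in $\log n$ and $1/\eps$, provided that the hop bound may be exceeded by a factor of $1+\eps$.

Several questions remain. Our construction lists the optimal paths of all pairs, so it is far from running in nearly linear time. We do not know whether the $O(\log^3M)$ bound in the Hub Lemma is tight, and any improvement would carry over to all our upper bounds. Finally, our results concern data structures. They do not improve the stochastic embeddings of~\cite{HHZ,Filtser,FZ} for minor-free graphs.

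\begin{thebibliography}{99}

\bibitem{AG} I.~Abraham and C.~Gavoille. Object location using path separators. PODC 2006.

\bibitem{AAFPW} J.~Aspnes, Y.~Azar, A.~Fiat, S.~Plotkin and O.~Waarts. On-line routing of virtual circuits with applications to load balancing and machine scheduling. \emph{J.~ACM} 44(3), 1997.

\bibitem{BM} Y.~Bartal and M.~Mendel. Multiembedding of metric spaces. \emph{SIAM J.~Comput.} 34(1), 2004.

\bibitem{Bast} H.~Bast, D.~Delling, A.~Goldberg, M.~M\"uller-Hannemann, T.~Pajor, P.~Sanders, D.~Wagner and R.~F.~Werneck. Route planning in transportation networks. arXiv:1504.05140, 2015.

\bibitem{CJ} C.~Chekuri and R.~Jain. Length-constrained network design in planar digraphs. arXiv:2607.25811, 2026.

\bibitem{CHKZ} E.~Cohen, E.~Halperin, H.~Kaplan and U.~Zwick. Reachability and distance queries via 2-hop labels. \emph{SIAM J.~Comput.} 32(5), 2003.

\bibitem{DRSW} J.~Davies, P.~Rz\k{a}\.{z}ewski, J.~Spalding-Jamieson and B.~Walczak. Revisiting separators in string graphs, region intersection graphs, and induced-minor-free graphs. arXiv:2610.23792, 2026.

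\bibitem{Filtser} A.~Filtser. Hop-constrained metric embeddings and their applications. FOCS 2021. arXiv:2106.14969.

\bibitem{FL} A.~Filtser and H.~Le. Clan embeddings into trees, and low treewidth graphs. STOC 2021.

\bibitem{FZ} A.~Filtser and G.~Zuzic. Trees with benefits: stochastic hop-constrained Ramsey-type embeddings with logarithmic expected distortion. arXiv:2612.11460, 2026.

\bibitem{FP} J.~Fox and J.~Pach. Applications of a new separator theorem for string graphs. \emph{Combin. Probab. Comput.} 23(1), 2014.

\bibitem{FG} P.~Fraigniaud and C.~Gavoille. Routing in trees. ICALP 2001.

\bibitem{GPPR} C.~Gavoille, D.~Peleg, S.~P\'erennes and R.~Raz. Distance labeling in graphs. \emph{J.~Algorithms} 53(1), 2004.

\bibitem{HHZ} B.~Haeupler, D.~E.~Hershkowitz and G.~Zuzic. Tree embeddings for hop-constrained network design. STOC 2021.

\bibitem{Klein} P.~N.~Klein. Preprocessing an undirected planar network to enable fast approximate distance queries. SODA 2002.

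\bibitem{LM} I.~Laish and S.~Mozes. Efficient dynamic approximate distance oracles for vertex-labeled planar graphs. arXiv:1707.02414, 2017.

\bibitem{Lee} J.~R.~Lee. Separators in region intersection graphs. ITCS 2017. arXiv:1608.01612.

\bibitem{Thorup} M.~Thorup. Compact oracles for reachability and approximate distances in planar digraphs. \emph{J.~ACM} 51(6), 2004.

\bibitem{TZ} M.~Thorup and U.~Zwick. Compact routing schemes. SPAA 2001.

\end{thebibliography}

\appendix
\section{From hop bounds to several resource constraints}\label{app}

Let $p$ be a constant. Suppose that every edge consumes an integer amount of each of $p$ resources, such as time, energy or tolls. These amounts are nonnegative and bounded by a fixed polynomial in $n$. The weights are still arbitrary. For a budget vector $B$, let $d^{(B)}(u,v)$ be the least weight of a $u$-to-$v$ path whose consumption is at most $B$ in every coordinate.

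\begin{theorem}
For $G$ and $\eps$ as in Theorem~\ref{thm:labels}, one can compute in polynomial time labels of $O(\eps^{-p-1}\log^{p+3}n)$ words with the following property. From an integer vector $B\ge0$ and the labels of $u$ and $v$, one can compute in $O(\eps^{-p-1}\log^3n)$ time a number $D$ with
\[ d^{((1+\eps)B)}(u,v)\le D\le(1+\eps)\,d^{(B)}(u,v). \]
\end{theorem}

\begin{proof}
A path consumes a polynomial amount of each resource, so we may cap the coordinates of $B$ at a polynomial in $n$. There are then polynomially many budgets. Optimal paths for all of them can be found by running Dijkstra's algorithm on pairs consisting of a vertex and a consumption vector.

The range of $B$ is the vector $H$ in which $H_i=0$ if $B_i=0$, and $H_i$ is the smallest power of two that is at least $B_i$ otherwise. There are $O(\log^pn)$ ranges, and $B\le H\le2B$. For each range we apply Lemma~\ref{lem:hub} to the optimal paths of all pairs and all budgets of that range. This gives $O(\log^3n)$ rounds.

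We select the connections of a hub $Q$ by the scan in Lemma~\ref{lem:connections}, now with $p+1$ bounds: weight at most $\eta\,w(Q)$, and consumption at most $\eta H_i$ of each resource $i$. Each bound is violated at most $1/\eta$ times, so there are at most $1+(p+1)/\eta$ connections. The proof of Lemma~\ref{lem:detour} applies in every coordinate. It gives paths $W_u$ and $W_v$ to a connection that each consume at most $(1+\eta)H$, that together consume at most $B+2\eta H$, and that together weigh at most $(1+2\eta)\,d^{(B)}(u,v)$.

Let $J$ be the set of vectors whose $i$th coordinate is a multiple of $\lfloor\eta H_i\rfloor+1$ in $[0,2H_i]$, for every $i$. Then $|J|=O(\eps^{-p})$. The labels store $d^{(j)}(u,q)$ for $j\in J$ as before, which gives the stated size. The query minimizes $d^{(j)}(u,q)+d^{(j')}(v,q)$ subject to $j+j'\le B+4\eta H$. For each $j$ it tries only the coordinatewise largest admissible $j'$, which gives the stated time.

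Every finite sum is the weight of a walk that consumes at most $B+4\eta H\le(1+\eps)B$. Rounding the consumption vectors of $W_u$ and $W_v$ up to $J$ adds at most $\eta H$ to each. This gives an admissible pair whose sum is at most $(1+2\eta)\,d^{(B)}(u,v)$.
\end{proof}

\end{document}
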